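\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{corr}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{exa}[prop]{Example}
\numberwithin{equation}{section}

\title[Quantization conditions at matrix-valued wells]{Semiclassical quantization conditions at matrix-valued potential wells}
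\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Bohr--Sommerfeld rule for self-adjoint semiclassical systems on the line with a potential well at which the eigenvalues of the principal symbol coalesce. The rule is stated in terms of the monodromy of a first order system on the circle, and allows eigenvalue crossings of any kind. Together with a uniform expansion of the low-lying spectrum, it determines modulo $\OO(h^\infty)$ every eigenvalue from the bottom of the well up to any energy below the first critical value. We apply this to the chiral Timmel--Mele model of strained moir\'e lattices.
\end{abstract}
\maketitle

\section{Introduction}

Two honeycomb lattices that are stacked and strained against each other interfere in a one-dimensional moir\'e pattern. In the model of Timmel and Mele \cite{TM}, electrons in such a structure are governed by a Dirac system whose semiclassical parameter $h$ is the inverse length of the pattern. Becker and Wittsten \cite{BW} traced the almost flat bands of the chiral version of this model to a potential well of a $2\times2$ symbol whose eigenvalues coalesce at the bottom. Their main result \cite[Theorem 1.3]{BW} gives, for each fixed quantum number $n$ and for $h<h_0(n)$, quasimodes and approximate eigenvalues with expansions in $h^{1/2}$. This accounts for a bounded number of levels, while the number of levels in the well is of order $1/h$.

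In this article we determine all these levels modulo $\OO(h^\infty)$ (Theorems \ref{thm:main} and \ref{thm:low}). We allow systems of any size and any positive Hessian, and we assume nothing about the way in which the eigenvalues of the symbol cross.

For scalar symbols the answer is classical. Between a non-degenerate minimum and the next critical value, the eigenvalues are modulo $\OO(h^\infty)$ the solutions of
\begin{equation}\label{eq:scalar}
F(\lambda,h)=(n+\tfrac12)h,\qquad F(\lambda,h)\sim\sum_{k\ge0}h^kF_k(\lambda),
\end{equation}
with smooth $F_k$; see Helffer--Robert \cite{HR}, \cite[Chapter 14]{DS} and \cite{CdV1}. Helffer and Sj\"ostrand \cite{HS} extended this to an eigenvalue of a matrix symbol that is separated from the others. Becker, Fujii\'e and Wittsten \cite{BFW} have since shown that separation along the energy curve is enough. Their theorem concerns fixed energies away from the crossing, and they point out that the rule may fail at the energy of the crossing. Energy curves with isolated transversal crossings of two eigenvalues were treated by Colin de Verdi\`ere \cite{CdV2}, see also \cite{AF}. A leading order rule for nearly degenerate bands, in terms of a matrix propagator along the orbit, appears in the physics literature \cite{WDGA}. These results do not describe the energies between $\OO(h)$ and $\OO(1)$ above a degenerate well, where the gaps shrink with the energy and crossings may be tangential, multiple or non-isolated.

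We write $z=(x,\xi)$ and work with the following notions.

\begin{defi}\label{def:well}
Let $P_0(z)$ be a smooth Hermitian $N\times N$ matrix. We say that $P_0$ has a \emph{potential well} at the origin if
\[
P_0(z)=Q(z)+\OO(|z|^3),
\]
where the entries of $Q$ are quadratic forms and $Q(z)>0$ for $z\ne0$. A number $E>0$ is a \emph{regular value} if for every $z$ there is an $X\in\RR^2$ such that $X\cdot\nabla P_0(z)$ is positive definite on $\ker(P_0(z)-E)$. Otherwise $E$ is a \emph{critical value}.
\end{defi}

Regularity is Ivrii's microhyperbolicity \cite{Iv}, and for $N=1$ it is the usual notion. Up to a translation, the wells of \cite{BW} are those with $N=2$ and scalar $Q$.

Throughout, $P\sim\sum_{k\ge0}h^kP_k$ is a Hermitian symbol in $S(\mm)$ for some order function $\mm\ge1$ (see Section \ref{sec:pdo}), and $P_0$ has a potential well at the origin. This includes both symbol classes of \cite{BW}. To speak of true eigenvalues we assume that, for some $E_0,c>0$,
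\begin{equation}\label{eq:confine}
P_0(z)>0\ \text{ for }z\ne0,\qquad P_0-E_0\ge c\,\mm\ \text{ outside a compact set}.
\end{equation}
For small $h$, the Weyl quantization $P^w$ is then self-adjoint with discrete spectrum up to and slightly beyond $E_0$. We denote its eigenvalues by $\lambda_1\le\lambda_2\le\cdots$. All small $E$ are regular values, as one sees by taking $X=z$. Any symbol with a well coincides near the origin with one that satisfies \eqref{eq:confine}, as with the massive operator of \cite{BW}. The eigenfunctions of the latter with small energy are quasimodes of the former with error $\OO(h^\infty)$, by Lemma \ref{lem:micro}.

The function $F$ in \eqref{eq:scalar} will be replaced by Floquet exponents. Let $\mathbf A(\theta)$ be a smooth $2\pi$-periodic Hermitian matrix, solve $hD_\theta U=\mathbf AU$ with $U(0)=1$, and let $M=U(2\pi)$ be the unitary monodromy matrix. The \emph{actions} of $\mathbf A$ are the unique real numbers $S_1,\dots,S_N$ such that the $e^{2\pi iS_j/h}$ are the eigenvalues of $M$, with multiplicity, and
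\begin{equation}\label{eq:actions}
S_1\ge\cdots\ge S_N\ge S_1-h,\qquad \sum_{j=1}^NS_j=\frac1{2\pi}\int_0^{2\pi}\tr\mathbf A\,d\theta.
\end{equation}

\begin{thm}\label{thm:main}
Assume \eqref{eq:confine}, and that there is no critical value in $(0,E_0]$. Then $[0,E_0]$ is a finite union of closed intervals $\EE$, for each of which there are a constant $C_0$ and a Hermitian matrix $A(\theta,\eps,\hbar)$ with the following properties. The matrix $A$ is $2\pi$-periodic in $\theta$ and smooth for $\eps\in\sqrt\EE$, $0\le\hbar\le1$. Let $S_j(E,h)$ be the actions of
\[
\mathbf A=E\,A(\theta,\sqrt E,h/E),\qquad E\in\EE,\quad E\ge C_0h,
\]
and write $m=Nn+j$ with $n\ge0$ and $1\le j\le N$. Then for small $h$ and every $\ell$:
\begin{itemize}
\item[(i)] $S_j$ is Lipschitz in $E$, and $1/C_0\le\partial_ES_j\le C_0$ almost everywhere.
\item[(ii)] If $E=\lambda_m$, then $|S_j(E,h)-(n+\frac12)h|\le C_\ell\,h\,m^{-\ell}$.
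\item[(iii)] If $S_j(E,h)=(n+\frac12)h$, then $|\lambda_m-E|\le C_\ell\,h\,m^{-\ell}$.
\end{itemize}
The constants are independent of $E$, $h$ and $m$. If $E_0$ is small, one can take $\EE=[0,E_0]$.
\end{thm}

Thus the quantization condition is $\det(M(E,h)+1)=0$, and it gives the eigenvalues with their multiplicities and their exact labels. For $N=1$ the range of energies is the classical one. The Taylor coefficients $A_k(\theta,\eps)$ of $A$ at $\hbar=0$ are computed recursively in \S\ref{ss:normal}, and keeping only $A_0$ and $A_1$ gives the eigenvalues up to $\OO(h/m)$.

The error in Theorem \ref{thm:main} is $\OO(h^\infty)$ once $m\ge h^{-\delta}$ for some $\delta>0$. For smaller $m$ we use a second description. Substituting $x=h^{1/2}y$ and Taylor expanding gives
\[
h^{-1}P^w\sim T_0+h^{1/2}T_1+hT_2+\cdots,\qquad T_0=Q^w(y,D_y)+P_1(0),
\]
where the symbol of $T_k$ is a polynomial of degree at most $k+2$. The operator $T_0$ is a non-commutative harmonic oscillator in the sense of \cite{Pa}. Let $e_1\le e_2\le\cdots$ be its eigenvalues and $\phi_m$ orthonormal eigenfunctions. Given $\gamma>0$, we divide the indices into \emph{clusters} by putting $m$ and $m+1$ together when $e_{m+1}-e_m<\gamma$.

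\begin{thm}\label{thm:low}
Fix a sufficiently small $\gamma>0$. Then the clusters have bounded cardinality. For each cluster $J$, with $m=\max J$, there are Hermitian matrices $K_k$ and linear maps $\Phi_k:\CC^J\to\mathscr S(\RR;\CC^N)$, independent of $h$, with
\begin{gather*}
\Phi_0=(\phi_i)_{i\in J},\qquad K_0=\diag(e_i)_{i\in J},\qquad K_1=\Phi_0^*T_1\Phi_0,\\
\|K_k\|+\|\Phi_k\|\le C_km^{3k/2},\quad k\ge1,
\end{gather*}
such that the following holds for $K^{(\ell)}=\sum_{k\le\ell}h^{k/2}K_k$ and $\Phi^{(\ell)}=\sum_{k\le\ell}h^{k/2}\Phi_k$, when $h$ is small and $\sigma:=(hm^3)^{1/2}\le1$.
\begin{itemize}
\item[(i)] With $P^w$ written in the variable $y$, and with norms in $L^2$,
\[
\|h^{-1}P^w\Phi^{(\ell)}-\Phi^{(\ell)}K^{(\ell)}\|+\|\Phi^{(\ell)*}\Phi^{(\ell)}-1\|\le C_\ell\sigma^{\ell+1}.
\]
\item[(ii)] If \eqref{eq:confine} holds, the numbers $\lambda_i/h$, $i\in J$, differ by at most $C_\ell\sigma^{\ell+1}$ from the eigenvalues of $K^{(\ell)}$ in increasing order.
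\end{itemize}
The constants are independent of $J$ and $h$.
\end{thm}

Using Theorem \ref{thm:low} for $m\le h^{-1/4}$ and Theorem \ref{thm:main} for $m\ge h^{-1/4}$, we obtain every eigenvalue below $E_0$ with a uniform error $\OO(h^\infty)$. Part (i) of Theorem \ref{thm:low} needs no global hypothesis, and for fixed $m$ it gives the expansions of \cite[Theorem 1.3]{BW}, see Remark \ref{rem:BW}.

For the wells of \cite{BW}, the transition at $m\sim h^{-1/3}$ can be described explicitly. Introduce action-angle variables by
\[
x-i\xi=\sqrt{2I}\,e^{i\theta}.
\]
After a linear symplectic change of variables and multiplication by a constant, a scalar $Q$ equals $I=|z|^2/2$. Write the cubic Taylor polynomial of $P_0$ as $I^{3/2}R(\theta)$. Let $-\nu_j(s)$ be the actions of $-P_1(0)-sR(\theta)$ for $h=1$. The operator $D_\theta+P_1(0)+sR(\theta)$ then has the antiperiodic eigenvalues $n+\frac12+\nu_j(s)$, $n\in\ZZ$.

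\begin{corr}\label{cor:transition}
Assume \eqref{eq:confine} and $Q=I$. There is a $c>0$ such that
\[
\lambda_{Nn+j}=h\Big(n+\tfrac12+\nu_j\big(h^{1/2}n^{3/2}\big)\Big)+\OO\big(n^2h^2+h/n\big),\qquad 1\le n\le c/h.
\]
\end{corr}

The error is $o(h)$ for $1\ll n\ll h^{-1/2}$. Example \ref{ex:sharp} shows that the parameter $hm^3$ in Theorem \ref{thm:low} is optimal. It also shows that rules of the scalar form \eqref{eq:scalar} are in general false at the bottom of a degenerate well, even if one allows a separate function $F$ for each eigenvalue of the symbol.

To prove Theorem \ref{thm:main} we do not diagonalize the symbol. We rescale by the energy, as in \cite{CV}, and show that $P^w-E$ is microlocally \emph{congruent} to $hD_\theta-\mathbf A$. A congruence changes the eigenvalues but not their signs, which is all that is needed. Congruences are used near a single crossing in \cite{CdV2}. The matrix factorization behind ours is due, without parameters, to Markus and Matsaev \cite{MM}. Local versions with parameters are Dencker's preparation theorems \cite{De1,De2}. We need a version that is symmetric, smooth in parameters and global in $I$, and prove it in Proposition \ref{prop:prep}. Theorem \ref{thm:low} rests on Rayleigh--Schr\"odinger theory, as in \cite{Si,BW}; what is new there is the uniformity in $m$.

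\subsection{The chiral model}
For vanishing transverse quasimomentum, the chiral low-energy Hamiltonian of \cite{TM} at quasimomentum $k$ is unitarily equivalent to
\[
H(k)=\begin{pmatrix}0&\mathcal D_k\\ \mathcal D_k^*&0\end{pmatrix},\qquad \mathcal D_k=hD_x+k+ig\sigma_3-f\sigma_2,
\]
on $L^2(\RR/\ZZ;\CC^4)$, see \cite[Lemma 4.1]{BW}. Here the $\sigma_i$ are the Pauli matrices, $f=w_1(1-\cos2\pi x)$, $g=\sqrt3w_1\sin2\pi x$ and $w_1>0$. The symbol of $\mathcal D_0\mathcal D_0^*$ has a well with $Q=\xi^2+\omega^2x^2$, where $\omega=2\pi\sqrt3w_1$.

\begin{thm}\label{thm:moire}
Let $\lambda_m$ be the eigenvalues of any operator whose symbol satisfies \eqref{eq:confine} and equals that of $\mathcal D_0\mathcal D_0^*$ near the origin. There is a $c>0$ such that
\[
\dist\big(\pm\sqrt{\lambda_m},\Spec H(k)\big)=\OO(h^\infty)
\]
uniformly for $k\in\RR$ and $2\le m\le c/h$. For $1\le n\le\frac13h^{-1/3}$,
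\[
\lambda_{2n},\ \lambda_{2n+1}=2\omega nh\mp2\pi\sqrt{2\omega/3}\,(nh)^{3/2}+\OO(n^3h^2).
\]
\end{thm}

The number of almost flat levels is therefore at least of the order of the moir\'e length, whereas \cite[Theorem 1.6]{BW} provides any fixed number of them.

\subsection{Open questions}
We do not treat energies at or above the first critical value, nor exponentially small errors for analytic symbols. We also do not prove that a single interval $\EE$ always suffices in Theorem \ref{thm:main}.

\subsection*{Outline of the article}
Section \ref{sec:pdo} collects what we need from the pseudodifferential calculus. In Section \ref{sec:wells} we construct the normal form and prove Theorems \ref{thm:main} and \ref{thm:low} and Corollary \ref{cor:transition}. Section \ref{sec:chiral} treats the chiral model. Appendix \ref{sec:aux} contains the proofs of two lemmas on changes of variables.

\section{Semiclassical pseudodifferential operators}\label{sec:pdo}

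\subsection*{Notation}
The class $S(\mm)$ consists of the matrix-valued symbols all of whose derivatives are $\OO(\mm)$, uniformly in $h$. Scalars are identified with multiples of the identity matrix, and $\#$ is the Weyl product. We use the standard results on composition, $L^2$ boundedness, G\aa rding's inequality and inverses of elliptic operators \cite{DS,Zw}. They hold uniformly for bounded, uniformly elliptic families of symbols.

\subsection{Calculus on the line and on the circle}
Let $\HH$ be the space of $\CC^N$-valued functions with $u(\theta+2\pi)=-u(\theta)$, with the norm of $L^2(0,2\pi)$. Its Fourier modes are $e^{i(n+1/2)\theta}$, $n\in\ZZ$. If $\beta(\theta,I)$ is $2\pi$-periodic in $\theta$, then $\beta^w(\theta,hD_\theta)$ acts on $\HH$ and obeys the same calculus, cf.\ \cite[\S5.3]{Zw}. Its matrix element from the mode $n$ to the mode $n+k$ is
\begin{equation}\label{eq:element}
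\widehat\beta_k\big(h(n+\tfrac{k+1}2)\big),\qquad \widehat\beta_k(I)=\frac1{2\pi}\int_0^{2\pi}\beta(\theta,I)e^{-ik\theta}\,d\theta.
\end{equation}

\begin{lemm}\label{lem:micro}
Let $p\sim\sum h^kp_k$ be Hermitian in $S(\mm)$ and $0\le\chi\in C_0^\infty$. Assume that $\|p_0^{-1}\|\le C/\mm$ outside a compact subset of $\{\chi>0\}$, and let $r\in S(\mm')$ vanish near $\supp\chi$. For small $h$, every $u\in L^2$ with $p^wu=0$ is a Schwartz function, and
\[
\|u\|\le C\|\chi^wu\|,\qquad \|r^wu\|=\OO(h^\infty)\|u\|.
\]
The same estimates hold on $\HH$, with $\chi$ and the order functions depending only on $I$.
\end{lemm}

\begin{proof}
The symbol $p_0+i\chi$ is elliptic, so $(p+i\chi)^w$ has an inverse $\rho^w$ with $\rho\in S(1/\mm)$. Then $u=i\rho^w\chi^wu$, and $r\#\rho\#\chi=\OO(h^\infty)$ in $S(1)$.
\end{proof}

\begin{lemm}\label{lem:local}
Let $P$ and $\widetilde P$ satisfy \eqref{eq:confine}. Suppose that the set $\mathcal K$ where the principal symbol has an eigenvalue $\le E_0$ is the same for both, and that $P=\widetilde P$ near $\mathcal K$. Then for some $E_1>E_0$ we have $\lambda_m-\widetilde\lambda_m=\OO(h^\infty)$, uniformly for all $m$ with $\min(\lambda_m,\widetilde\lambda_m)\le E_1$.
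\end{lemm}

\begin{proof}
Let $0\le\chi\in C_0^\infty$ equal $1$ near $\mathcal K$, with $P=\widetilde P$ near $\supp\chi$. If $E_1$ is close to $E_0$, then $(P+C\chi)^w\ge E_1+c'$ for some $c'>0$. Since $\chi^w$ is compact, the spectrum is discrete below $E_1+c'$. Lemma \ref{lem:micro} applies to $P-\lambda$ for $-1\le\lambda\le E_1$. Its first estimate bounds the number of eigenvalues $\le E_1$ by $C\|\chi^w\|_{\rm HS}^2=\OO(1/h)$. Its second then shows that $(P-\widetilde P)^w=\OO(h^\infty)$ on the span of their eigenfunctions. The min-max principle gives $\widetilde\lambda_m\le\lambda_m+\OO(h^\infty)$ when $\lambda_m\le E_1$. Now exchange $P$ and $\widetilde P$.
\end{proof}

Let $\varphi_n$ be the normalized Hermite functions of the oscillator $I^w$, and let $\mathcal U:L^2(\RR;\CC^N)\to\HH$ be the isometry sending $\varphi_n$ to $(2\pi)^{-1/2}e^{i(n+1/2)\theta}$ in each component. Then $\mathcal UI^w=hD_\theta\,\mathcal U$. The next lemma is a form of Egorov's theorem, proved in Appendix \ref{sec:aux}.

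\begin{lemm}\label{lem:hermite}
Let $\beta$ range over a bounded set in $C_0^\infty(\RR^2\setminus0)$. Then
\[
\mathcal U\beta^w\mathcal U^*=\widetilde\beta^w(\theta,hD_\theta)+\OO(h^\infty),\qquad \widetilde\beta\sim\beta+\sum_{l\ge2}h^lL_l\beta,
\]
in operator norm, where the $L_l$ are scalar differential operators with smooth real coefficients.
\end{lemm}

\subsection{Ordering of eigenvalues}
Let $H_s$ be a $C^1$ family of self-adjoint operators with common domain and compact resolvent. Each eigenvalue $\kappa(s)$ in a continuous increasing enumeration is Lipschitz, and for almost every $s$
\begin{equation}\label{eq:FH}
\dot\kappa(s)=\langle\dot H_su,u\rangle
\end{equation}
for some normalized eigenvector $u$ belonging to $\kappa(s)$. This reduces by spectral projection to the matrix case \cite[\S II.5.4]{Ka}.

\begin{lemm}\label{lem:labels}
For bounded self-adjoint $B$ on $\HH$, the eigenvalues of $hD_\theta+B$ have a unique nondecreasing enumeration $\kappa_m(hD_\theta+B)$, $m\in\ZZ$, which is continuous in $B$ and satisfies $\kappa_{Nn+j}(hD_\theta)=(n+\frac12)h$ for $1\le j\le N$. Each $\kappa_m$ is increasing and $1$-Lipschitz in $B$. Moreover:
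\begin{itemize}
\item[(a)] If $B$ vanishes on the modes $n<0$, the nonnegative eigenvalues have the same labels as in the enumeration $m=1,2,\dots$ for the restriction to the modes $n\ge0$.
\item[(b)] If $\mathbf A$ has actions $S_j$, then $\kappa_{Nn+j}(hD_\theta-\mathbf A)=(n+\frac12)h-S_j$.
\end{itemize}
\end{lemm}

\begin{proof}
Finite groups of eigenvalues depend continuously on $B$, and two enumerations differ by a shift. The enumerations therefore form a covering space of the convex set of all $B$. This gives existence and uniqueness. Monotonicity and the Lipschitz bound follow from \eqref{eq:FH}.

In (a), the $m$-th eigenvalue of the restriction of $hD_\theta+sB$ is positive for all $s\in[0,1]$ when $m$ is large. The labels agree for such $m$ by continuity in $s$, and we count downwards.

In (b), the solutions of $(hD_\theta-\mathbf A)u=\kappa u$ are $u=e^{i\kappa\theta/h}U(\theta)u(0)$. They are antiperiodic when $Mu(0)=e^{2\pi i(1/2-\kappa/h)}u(0)$. Hence $\kappa_{m+N}=\kappa_m+h$, and the numbers $h/2-\kappa_j$, $1\le j\le N$, have all the properties of the actions except possibly the second one in \eqref{eq:actions}. By Liouville's formula, their sum differs from $(2\pi)^{-1}\int\tr\mathbf A\,d\theta$ by an element of $h\ZZ$. This difference is continuous in $\mathbf A$ and vanishes for $\mathbf A=0$.
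\end{proof}

\section{Eigenvalues near degenerate wells}\label{sec:wells}

\subsection{Normal form}\label{ss:normal}
We begin with two results on matrix functions of $I\in[a,b]$. In both, all data may depend smoothly on a parameter in a compact manifold with boundary, and smoothness refers to all variables.

\begin{lemm}\label{lem:div}
Let $Y(I)$ be smooth, and let $A_0=\sum t_i\Pi_i$ be the spectral decomposition of a smooth Hermitian matrix, independent of $I$, with spectrum in $[a,b]$. Then $Y=Z(I)(I-A_0)+r$ with smooth $Z$ and $r$, where $r=\sum Y(t_i)\Pi_i$.
\end{lemm}

\begin{proof}
Extend $Y$ with compact support, write $Y(I)=\int\widehat Y(t)e^{itI}dt$, and insert
\[
e^{itI}=e^{itA_0}+it\int_0^1e^{it(sI+(1-s)A_0)}\,ds\,(I-A_0).
\]
All derivatives of the exponentials grow at most polynomially in $t$.
\end{proof}

\begin{prop}\label{prop:prep}
Let $F(I)$ be smooth and Hermitian, with $F(a)<0<F(b)$ and $F'(I)>0$ on $\ker F(I)$. Then there are a smooth Hermitian $A_0$, independent of $I$, and a smooth family of invertible matrices $V_0^\tau(I)$, $0\le\tau\le1$, such that $V_0^0=1$ and
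\[
(V_0^1)^*FV_0^1=I-A_0.
\]
The eigenvalues of $A_0$ are the zeros of $\det F$.
\end{prop}

\begin{proof}
\emph{Step 1:} By compactness, $F'+2\mu F^2>0$ for some constant $\mu>0$. Solve $L_\tau'=\tau\mu FL_\tau$ with $L_\tau(a)=1$. Then $(L_1^*FL_1)'=L_1^*(F'+2\mu F^2)L_1>0$. We may therefore assume that $F'>0$, and multiply the resulting $V_0^\tau$ by $L_\tau$ from the left.

Each ordered eigenvalue of $F$ now increases strictly and vanishes once. If $t_1<\cdots<t_r$ are the zeros of $\det F$ and $\mathcal N_i=\ker F(t_i)$, then $\sum\dim\mathcal N_i=N$. Let $R_i\ge0$ be the inverse of the compression of $F'(t_i)$ to $\mathcal N_i$, extended by zero. Taking the Schur complement with respect to $\mathcal N_i$ shows that $\det F$ vanishes to order $\dim\mathcal N_i$ at $t_i$, and that
\begin{equation}\label{eq:pole}
F(I)^{-1}=R_i/(I-t_i)+\OO(1),\qquad I\to t_i.
\end{equation}
In particular, $\det F$ has exactly $N$ zeros counted with multiplicity.

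The sum of the $\mathcal N_i$ is direct. Indeed, suppose that $F(t_{i-1})\ge0$ on $\mathcal N_1+\dots+\mathcal N_{i-1}$. Then $F(t_i)>0$ on this space, so it meets $\mathcal N_i$ only at $0$, and $F(t_i)\ge0$ on $\mathcal N_1+\dots+\mathcal N_i$.

\emph{Step 2:} The $t_i$ and $R_i$ need not be smooth in the parameter, but we claim that
\[
G_0=\sum R_i,\qquad G_1=\sum t_iR_i
\]
are. Extend $F$ almost analytically \cite[Chapter 8]{DS}. Since $F(I+iy)=F(I)+iyF'(I)+\OO(y^2)$, we have $\|F(\zeta)^{-1}\|\le C/|\operatorname{Im}\zeta|$ in a thin rectangle $\mathcal R=[a,b]+i[-\delta,\delta]$. Also, $F$ is invertible on $\partial\mathcal R$, and \eqref{eq:pole} holds for complex arguments. Green's formula on $\mathcal R$, with small discs around the $t_i$ removed, gives
\[
2\pi i\,G_p=\oint_{\partial\mathcal R}\zeta^pF^{-1}d\zeta+2i\iint_{\mathcal R}\zeta^pF^{-1}(\bar\partial F)F^{-1}\,dI\,dy,\qquad p=0,1.
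\]
The last integrand and all its derivatives in the parameter are $\OO(|y|^\infty)$. This proves the claim.

\emph{Step 3:} By Step 1, $G_0>0$. The matrices $\Pi_i=G_0^{-1/2}R_iG_0^{-1/2}\ge0$ add up to $1$, and their ranks add up to $N$. They are therefore mutually orthogonal projections: if $\Pi_i=X_iX_i^*$ with $X_i$ injective, then the square matrix $(X_1,\dots,X_r)$ is unitary. Put
\[
A_0=G_0^{-1/2}G_1G_0^{-1/2}=\sum t_i\Pi_i,\qquad \widetilde F=G_0^{1/2}FG_0^{1/2}.
\]
Then $\widetilde F(t_i)\Pi_i=0$, so Lemma \ref{lem:div} gives $\widetilde F=B(I)(I-A_0)$ with $B$ smooth.

\emph{Step 4:} For $t\ge0$, the function $\widetilde F+t(I-A_0)=(B+t)(I-A_0)$ has positive derivative, is negative at $a$, and is positive at $b$. By Step 1 its determinant has exactly $N$ zeros, and $\det(I-A_0)$ accounts for all of them. Hence $B$ has no eigenvalue in $(-\infty,0]$, and its principal powers are smooth. Since $\widetilde F$ is Hermitian, $B(I-A_0)=(I-A_0)B^*$. It follows that $B^{-1/2}(I-A_0)=(I-A_0)(B^*)^{-1/2}$, and so $B^{-1/2}\widetilde F(B^*)^{-1/2}=I-A_0$. We take $V_0^\tau=G_0^{\tau/2}(B^*)^{-\tau/2}$.
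\end{proof}

Let now $P$ be as in Theorem \ref{thm:main}. By Lemma \ref{lem:local} we may replace $P$ by $\chi P+(1-\chi)I$, where $\chi$ is a cutoff equal to $1$ on a large disc. Then $P-I$ has compact support and $I/C\le P_0\le CI$. We shall construct $A$ on any closed interval $\EE$ such that
\begin{equation}\label{eq:radial}
\partial_IP_0>0\ \text{ on }\ker(P_0-E),\qquad 0<E\in\EE.
\end{equation}
This holds if $\EE$ is close to $0$. At other energies it can be arranged by the next lemma, which is proved in Appendix \ref{sec:aux}.

\begin{lemm}\label{lem:straight}
For each $E\in(0,E_0]$ there is a smooth family of real Hamiltonians $g_s\in C_0^\infty(\RR^2\setminus0)$, $0\le s\le1$, whose flow $\Theta$ at time one satisfies $\partial_I(P_0\circ\Theta)>0$ on $\ker(P_0\circ\Theta-E)$.
\end{lemm}

Conjugate $P^w$ by the unitary propagator of $g_s^w$. By Egorov's theorem \cite{Ro}, \cite[Chapter 11]{Zw}, the result is, modulo $\OO(h^\infty)$ in norm, an operator of the same type with principal symbol $P_0\circ\Theta$. The condition in \eqref{eq:radial} is open in $E$. Hence $[0,E_0]$ is a finite union of closed intervals on each of which we may assume \eqref{eq:radial}, at the cost of changing the eigenvalues by $\OO(h^\infty)$. We fix one such interval $\EE$.

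Put $\eps=\sqrt E$ and $\hbar=h/E$, and use $\hbar$ as the semiclassical parameter until the end of \S\ref{ss:rule}. The dilation $x\mapsto\eps x$ turns $E^{-1}P^w-1$ into $p^w(x,\hbar D)$, where
\[
p\sim\sum_{k\ge0}\hbar^kp_k,\qquad p_0=\eps^{-2}P_0(\eps z)-1,\qquad p_k=\eps^{2k-2}P_k(\eps z),\quad k\ge1.
\]
This expansion holds in $S(\langle z\rangle^2)$, uniformly in $\eps$. The $p_k$ are smooth in $\eps$ up to $\eps=0$, where $p_0=Q-1$. Since $\partial_IQ=Q/I>0$, we have $\partial_Ip_0>0$ on $\ker p_0$ for all $\eps\in\sqrt\EE$.

Choose $0<a<b$ such that $p_0$ and $I-1$ are $\le-\frac12$ for $I\le3a$ and $\ge\frac12$ for $I\ge b/3$. Fix cutoffs $\psi(I)$ and $\chi(I)$ with values in $[0,1]$ such that
\[
\psi\in C_0^\infty(a,b),\quad \psi=1\text{ on }[2a,b/2],\qquad \chi\in C_0^\infty(2a,b/2),\quad\chi=1\text{ on }[3a,b/3].
\]
Let $\beta=\psi\,(p-I+1)$, and let $\widetilde\beta$ be the Hermitian symbol given by Lemma \ref{lem:hermite}. On the cylinder we put
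\[
q=I-1+\widetilde\beta\sim\sum_{k\ge0}\hbar^kq_k,\qquad q_0=\psi p_0+(1-\psi)(I-1),\qquad q_1=\psi p_1.
\]

\begin{prop}\label{prop:normal}
There are a smooth Hermitian $A(\theta,\eps,\hbar)\sim\sum\hbar^kA_k$, with $\Spec A_0\subset(3a,b/3)$, and a smooth path $V^s\in S(1)$, $0\le s\le1$, of elliptic symbols on the cylinder, such that $V^0=1$, $V^s=1$ for $I\notin[a,b]$, and
\[
(V^1)^*\#q\#V^1=I-A+\OO(\hbar^\infty),\qquad 2a\le I\le b/2.
\]
\end{prop}

\begin{proof}
Apply Proposition \ref{prop:prep} to $q_0$, with parameter $(\theta,\eps)$, and write $V_0=V_0^1$. Suppose that $V_l$ and $A_l$ have been found for $l<k$ so that, as formal series on $[a,b]$,
\[
\Big(\sum_{l<k}\hbar^lV_l\Big)^*\#q\#\Big(\sum_{l<k}\hbar^lV_l\Big)=I-\sum_{l<k}\hbar^lA_l+\hbar^kY_k+\OO(\hbar^{k+1}).
\]
Then $Y_k$ is Hermitian. Write $Y_k=Z(I-A_0)+r$ by Lemma \ref{lem:div}, and put
\begin{equation}\label{eq:Ak}
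V_k=-\tfrac12V_0Z^*,\qquad A_k=-\tfrac12(r+r^*).
\end{equation}
The new term changes the coefficient of $\hbar^k$ by $-\frac12Z(I-A_0)-\frac12(I-A_0)Z^*$, which leaves $-A_k$. This completes the induction. Let $A$ and $V'$ be Borel sums of $\sum_{k\ge0}\hbar^kA_k$ and $\sum_{k\ge1}\hbar^kV_k$, and set $V^s=V_0^{s\psi(I)}+s\psi(I)V'$.
\end{proof}

For instance, with $\{f,g\}=\partial_If\,\partial_\theta g-\partial_\theta f\,\partial_Ig$, the term $A_1$ is obtained from
\begin{equation}\label{eq:Y1}
Y_1=V_0^*q_1V_0+\tfrac1{2i}\big(\{V_0^*,q_0\}V_0+\{V_0^*q_0,V_0\}\big).
\end{equation}

\subsection{The quantization rule}\label{ss:rule}

\begin{prop}\label{prop:compare}
There are $c,C>0$ such that the following holds for small $\hbar$, uniformly in $E$ and $m\ge1$. If one of the numbers $\lambda_m/E-1$ and $\kappa_m(\hbar D_\theta-A)$ has modulus $\alpha\le c$, then the other has modulus at most $C\alpha+\OO(\hbar^\infty)$.
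\end{prop}

\begin{proof}
The first number is the $m$-th eigenvalue of $p^w$. We pass from $p^w$ to $\hbar D_\theta-A$ in four steps, and show that each step has the asserted property in both directions.

\emph{Step 1:} Join $p$ to $I-1+\beta$ by the path $p+s(1-\psi)(I-1-p)$. Its principal symbol is $\le-\frac12$ for $I\le3a$, and is $\ge\frac12$ and elliptic for $I\ge b/3$. Its derivative in $s$ vanishes near $\supp\chi$. By Lemma \ref{lem:micro} and \eqref{eq:FH}, the $m$-th eigenvalue has derivative $\OO(\hbar^\infty)$ as long as it lies in $[-\frac14,\frac14]$.

\emph{Step 2:} The isometry $\mathcal U$ identifies $(I-1+\beta)^w$ with the restriction of $\hbar D_\theta-1+\mathcal U\beta^w\mathcal U^*$ to the modes $n\ge0$. By Lemma \ref{lem:labels}(a), the two operators have the same eigenvalues $\ge-1$, with the same labels. By Lemma \ref{lem:hermite}, the second differs from $q^w$ by $\OO(\hbar^\infty)$ in norm.

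\emph{Step 3:} Let $W_s=(V^s)^w$, which has a uniformly bounded inverse. The operators $H_s=W_s^*q^wW_s$ are bounded perturbations of $\hbar D_\theta$, and $H_0=q^w$. If $H_su=\kappa u$ and $\|u\|=1$, then
\[
\langle\dot H_su,u\rangle=2\operatorname{Re}\langle q^wW_su,\dot W_su\rangle=2\kappa\operatorname{Re}\langle u,W_s^{-1}\dot W_su\rangle.
\]
Thus $|\dot\kappa_m|\le C|\kappa_m|$, and $\kappa_m(H_0)$ and $\kappa_m(H_1)$ are comparable by Gronwall's lemma.

\emph{Step 4:} Join $H_1$ to $\hbar D_\theta-A$ linearly. Both principal symbols are $\le-c'$ for $I\le3a$ and $\ge c'$ for $I\ge b/3$, for some $c'>0$, and they equal $I+\OO(1)$. The difference of the full symbols lies in $S(1)$, and is $\OO(\hbar^\infty)$ on $[2a,b/2]$. As in Step 1, $\dot\kappa_m=\OO(\hbar^\infty)$ as long as $|\kappa_m|\le c'/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Taking $C_0$ large makes $\hbar$ small. Then $2a\le A\le b$, and Lemma \ref{lem:labels} gives
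\[
\kappa_m(\hbar D_\theta-A)=\frac{(n+\frac12)h-S_j(E,h)}E,\qquad 2aE\le S_j(E,h)\le bE.
\]
Our preliminary reductions changed $\lambda_m$ by $\OO(h^\infty)=\OO(E\hbar^\infty)$. Under the hypothesis of (ii) or (iii), one of the two numbers in Proposition \ref{prop:compare} is therefore $\OO(\hbar^\infty)$, and hence so is the other. It follows that $m$ is comparable to $1/\hbar$, and $E\hbar^{\ell+1}=h\hbar^\ell=\OO(hm^{-\ell})$. This proves (ii) and (iii).

For (i), note that $\partial_E\mathbf A=A^\sharp+\OO(\hbar)$ with $A^\sharp=A_0+\frac\eps2\partial_\eps A_0$. This is bounded, so $S_j$ is Lipschitz. By \eqref{eq:FH}, $\partial_ES_j=\langle A^\sharp u,u\rangle+\OO(\hbar)$ almost everywhere, where $u$ is a normalized eigenvector of $\hbar D_\theta-A$. Multiplying $u$ by a power of $e^{i\theta}$, we may assume that $\|(\hbar D_\theta-A)u\|\le\hbar$.

The operator $\mathcal Z=\frac\eps2\partial_\eps-I\partial_I$ satisfies $(\mathcal Z+1)p_0=-1$ and $(\mathcal Z+1)I=0$. Applying $\mathcal Z+1$ to $V_0^*p_0V_0=I-A_0$ gives
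\[
A^\sharp=V_0^*V_0-X^*(I-A_0)-(I-A_0)X,\qquad X=V_0^{-1}\mathcal ZV_0,
\]
for $2a\le I\le b/2$. Since $I-A_0$ is invertible on $\supp(1-\chi)$, it follows that for all $I$
\[
A^\sharp=\chi V_0^*V_0+1-\chi+X_1^*(I-A_0)+(I-A_0)X_1
\]
with some $X_1\in S(1)$. After quantization, the last two terms contribute $\OO(\hbar)$ to $\langle A^\sharp u,u\rangle$. The remaining symbol is uniformly positive definite, so G\aa rding's inequality gives (i).
\end{proof}

\subsection{Low-lying spectrum}\label{ss:low}
Put $t=h^{1/2}$, and write $z=(y,\eta)$ for the rescaled variables, quantized with Planck constant $1$. Choose $c_0$ such that $\Lambda=T_0+c_0\ge1$. By ellipticity in Shubin's calculus \cite[Chapter IV]{Sh}, the norms $\|\Lambda^{s/2}u\|$ are equivalent to those defined by the scalar harmonic oscillator. In particular, $e_m+c_0$ is comparable to $m$, and $\Lambda^{s/2}r^w\Lambda^{-(s+d)/2}$ is bounded when $r\in S(\langle z\rangle^d)$.

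\begin{lemm}\label{lem:apriori}
Under \eqref{eq:confine} there are $c,C>0$ such that $|\lambda_m-he_m|\le C(mh)^{3/2}$ for $m\le c/h$.
\end{lemm}

\begin{proof}
Let $\chi_\rho$ be a cutoff to the disc of radius $\rho$, obtained by dilating a fixed one, and put
\[
\widetilde P=Q+hP_1(0)+\chi_\rho\,(P-Q-hP_1(0)).
\]
In the variable $y$ we have $h^{-1}\widetilde P^w=T_0+W$. By Taylor's formula, the symbol of $W$ is $\OO(t)$ in $S(\langle z\rangle^3)$, uniformly for $t\le\rho\le1$, and it is supported where $t\langle z\rangle\le C\rho$. It is therefore also $\OO(\rho)$ in $S(\langle z\rangle^2)$. Fixing $\rho$ small, we obtain
\[
\|Wu\|\le\tfrac12\|\Lambda u\|,\qquad |\langle Wu,u\rangle|\le Ct\|\Lambda^{3/4}u\|^2\le Ct\|\Lambda u\|^{3/2}\|u\|^{1/2}.
\]
Let $\mu(s)$ be the $m$-th eigenvalue of $\Lambda+sW$, $0\le s\le1$. Its normalized eigenfunctions satisfy $\|\Lambda u\|\le2|\mu|$. By \eqref{eq:FH}, we first get $|\dot\mu|\le|\mu|$, so $|\mu|\le Cm$, and then $|\dot\mu|\le Ctm^{3/2}$. This proves the estimate for $\widetilde P$. Lemma \ref{lem:local}, with a small $E_0$, transfers it to $P$ for $m\le c/h$.
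\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:low}]
\emph{Step 1:} Apply Theorem \ref{thm:main} to $Q+hP_1(0)$, whose eigenvalues are $he_m$. For large $m$, choose $h$ such that $he_{m+N}=E_0$. Parts (i) and (ii) give $e_{m+N}-e_m\ge1/(2C_0)$. If $\gamma\le1/(2NC_0)$, all but finitely many clusters have at most $N$ elements. The clusters thus have bounded cardinality, and the differences $e_i-e_{i'}$ within a cluster are uniformly bounded.

\emph{Step 2:} Fix a cluster $J$, and use the norms $\|u\|_s=\|(1+\Lambda/m)^{s/2}u\|$. They are equivalent to $\|u\|+m^{-s/2}\|\Lambda^{s/2}u\|$, uniformly in $m$. Hence $\|\Phi_0\|_s\le C_s$ and
\begin{equation}\label{eq:scale}
\|r^wu\|_s\le C\,m^{d/2}\|u\|_{s+d},\qquad r\in S(\langle z\rangle^d).
\end{equation}
We solve $T\Phi=\Phi K$ and $\Phi^*\Phi=1$ as formal series in $t$, where $T=\sum t^kT_k$. At order $k\ge1$ the first equation reads
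\[
T_0\Phi_k-\Phi_kK_0-\Phi_0K_k=Y_k:=\sum_{0<i<k}\Phi_{k-i}K_i-\sum_{0<i\le k}T_i\Phi_{k-i}.
\]
Let $\Pi=\Phi_0\Phi_0^*$. We define the $i$-th column of $(1-\Pi)\Phi_k$ by applying $(T_0-e_i)^{-1}(1-\Pi)$ to the $i$-th column of $Y_k$. This operator has norm at most $1/\gamma$ for each $\|\cdot\|_s$. We then put
\[
\Phi_0^*\Phi_k=-\tfrac12\sum_{0<i<k}\Phi_i^*\Phi_{k-i},\qquad K_k=[K_0,\Phi_0^*\Phi_k]-\Phi_0^*Y_k.
\]
Both equations now hold, and $K=\Phi^*T\Phi$ is Hermitian. For $i\ge1$, applying $T_i$ costs a factor $m^{(i+2)/2}\le m^{3i/2}$ by \eqref{eq:scale}. The commutator with $K_0$ is uniformly bounded by Step 1. Induction gives $\|\Phi_k\|_s+\|K_k\|\le C_{k,s}m^{3k/2}$ for $k\ge1$.

\emph{Step 3:} Let $\mm\le C\langle z\rangle^\nu$, and take an integer $L\ge\max(\ell,\nu)$. By Taylor's formula,
\[
h^{-1}P^w=\sum_{k\le L}t^kT_k+t^{L+1}r_L^w,
\]
with $r_L$ bounded in $S(\langle z\rangle^{L+3+\nu})$. Since $L+3+\nu\le3(L+1)$, the last term applied to $\Phi^{(\ell)}$ is $\OO(\sigma^{L+1})$. The other terms that do not cancel in (i) are $t^{i+k}T_i\Phi_k$, $t^{i+k}\Phi_kK_i$ and $t^{i+k}\Phi_i^*\Phi_k$, with $i\ge1$ and $i+k>\ell$. Each is $\OO(\sigma^{i+k})$. This proves (i).

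\emph{Step 4:} By Lemma \ref{lem:apriori}, both sets of numbers in (ii) are within $C_\ell\sigma$ of the $e_i$. We may therefore assume that $\sigma$ is small, depending on $\ell$. Let $\Pi'$ be the spectral projection of $H=h^{-1}P^w$ for the eigenvalues with labels in $J$. By the same lemma, the rest of the spectrum of $H$ has distance at least $\gamma/2$ from $\Spec K^{(\ell)}$. Applying (i) to the eigenvectors of $K^{(\ell)}$ gives $(1-\Pi')\Phi^{(\ell)}=\OO(\sigma^{\ell+1})$. By polar decomposition, $\Pi'\Phi^{(\ell)}$ is within $\OO(\sigma^{\ell+1})$ of a unitary map $W$ from $\CC^J$ onto the range of $\Pi'$. As $(H-e_m)\Pi'$ and $K^{(\ell)}-e_m$ are uniformly bounded, (i) implies $W^*HW=K^{(\ell)}+\OO(\sigma^{\ell+1})$. The min-max principle gives (ii).
\end{proof}

\begin{rem}\label{rem:BW}
Fix an eigenvalue of $T_0$, and take $\gamma$ so small that its indices form a cluster. The proof shows that the first error in (i) is then $\OO(h^{(\ell+1)/2})$ in $\mathscr S$. The formal series $K(t)$ is diagonalized by a formal unitary series $U(t)$. Indeed, unless $K$ is scalar, it is a scalar series plus $t^rK'(t)$ with $K'(0)$ not scalar. One splits $K'$ into blocks according to the eigenvalues of $K'(0)$ and uses induction on the size. The columns of $\Phi U$ are quasimodes with complete expansions in $h^{1/2}$. If $Q$ is scalar, all their terms are finite sums of Hermite functions. These are the expansions of \cite[Theorem 1.3]{BW}. Their leading terms are given by eigenvectors of $K_1$.
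\end{rem}

\subsection{Scalar Hessians}

\begin{proof}[Proof of Corollary \ref{cor:transition}]
Take $E_0$ small and $\EE=[0,E_0]$. At $\eps=0$ we have $q_0=I-1$. The construction in Proposition \ref{prop:prep} then produces a positive scalar $V_0$, so $V_0=1$ and $A_0=1$. Differentiating $V_0^*q_0V_0=I-A_0$ in $\eps$ at $\eps=0$, $I=1$ gives $\partial_\eps A_0=-R$. By \eqref{eq:Ak} and \eqref{eq:Y1}, $A_1=-P_1(0)$ at $\eps=0$. Hence
\[
\mathbf A=E-hP_1(0)-E^{3/2}R(\theta)+\OO(E^2+h^2/E),
\]
and Lemma \ref{lem:labels} gives $S_j(E,h)=E-h\nu_j(E^{3/2}/h)+\OO(E^2+h^2/E)$.

The $\nu_j$ are Lipschitz by the same lemma. They are bounded by \eqref{eq:actions}, since $R$ has mean zero. For bounded $n$ the claim follows from Lemma \ref{lem:apriori}. For large $n\le c/h$, that lemma shows that $E=\lambda_{Nn+j}$ is comparable to $nh$ and lies in $[C_0h,E_0]$. By Theorem \ref{thm:main}(ii),
\[
E=h\big(n+\tfrac12+\nu_j(E^{3/2}/h)\big)+\OO(n^2h^2+h/n).
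\]
In particular $E-nh=\OO(h+n^2h^2)$, so $E^{3/2}-(nh)^{3/2}=\OO(n^2h^2+h/n)$. The result follows from the Lipschitz property of $\nu_j$.
\end{proof}

\begin{exa}\label{ex:sharp}
Let $\zeta=(x-i\xi)/\sqrt2$, and let $P$ satisfy \eqref{eq:confine}, with
\[
P=\begin{pmatrix}I&\zeta^3\\ \bar\zeta^3&I\end{pmatrix}
\]
near the origin. The eigenvalue $n+\frac12$ of $T_0$ is double. The off-diagonal entries of $T_1$ are the cubes of the creation and annihilation operators, and $T_2=0$. Thus $K_1=0$ and
\begin{align*}
K_2&=-\Phi_0^*T_1(T_0-n-\tfrac12)^{-1}T_1\Phi_0\\
&=\tfrac13\diag\big(n(n-1)(n-2),\,-(n+1)(n+2)(n+3)\big).
\end{align*}
The power $m^3$ in Theorem \ref{thm:low} therefore cannot be lowered. Moreover, for fixed $n$,
\[
\lambda_{2n+1}=(n+\tfrac12)h+c_nh^2+\OO(h^{5/2}),\qquad c_n=-\tfrac13(n+1)(n+2)(n+3).
\]
Suppose that every $\lambda_{2n+1}$ solved, modulo $\OO(h^3)$, one of finitely many equations $F(\lambda,h)\in h(\ZZ+\frac12)$, with $F$ smooth, $F(0,0)=0$ and $\partial_\lambda F(0,0)\ne0$. For fixed $n$, the function $F$ and the half-integer would be constant along some sequence $h\to0$. Comparing coefficients of $h^2$ would give $c_n=\OO(n^2)$, which is false.
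\end{exa}

\section{The well in the chiral model}\label{sec:chiral}

\begin{proof}[Proof of Theorem \ref{thm:moire}]
The Weyl symbol of $\mathcal D_0\mathcal D_0^*$ is
\[
P=\xi^2+f^2+g^2-2f(\xi\sigma_2+g\sigma_1)-hg'\sigma_3.
\]
Let $\widetilde P$ be the modified symbol, and let $u$ be a normalized eigenfunction of $\widetilde P^w$ for $\lambda_m$, with $2\le m\le c/h$. By Lemma \ref{lem:apriori}, $\omega h\le\lambda_m\le Cc$. Let $\eta\in C_0^\infty(-\frac12,\frac12)$ equal $1$ near $0$. If $c$ is small, Lemma \ref{lem:micro} shows that $(1-\eta)u$ and
\[
(P^w-\lambda_m)\eta u=[P^w,\eta]u+\eta(P-\widetilde P)^wu
\]
are $\OO(h^\infty)$. Since $P^w$ is a differential operator, the periodic extension of $e^{-ikx/h}\eta u$ is a quasimode of $\mathcal D_k\mathcal D_k^*$ with the same error. The nonzero eigenvalues of $H(k)$ are the positive and negative square roots of those of $\mathcal D_k\mathcal D_k^*$. This proves the first claim.

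Next, $T_0=D_y^2+\omega^2y^2-\omega\sigma_3$. Let $\varphi_n$ now denote the Hermite functions of frequency $\omega$. Then $e_1=0$, and $e_{2n}=e_{2n+1}=2\omega n$ with eigenfunctions $(\varphi_n,0)$ and $(0,\varphi_{n-1})$. The operator $T_1$ is off-diagonal, with upper right entry
\[
-2\pi^2w_1\sqrt{2\omega}\,(y^2\mathfrak a^*+\mathfrak a^*y^2),\qquad \mathfrak a^*=(\omega y-\partial_y)/\sqrt{2\omega}.
\]
Using $\mathfrak a^*\varphi_{n-1}=\sqrt n\,\varphi_n$ and $\langle y^2\varphi_n,\varphi_n\rangle=(n+\frac12)/\omega$, we find
\[
K_1=-2\pi\sqrt{2\omega/3}\;n^{3/2}\sigma_1.
\]
The second claim is Theorem \ref{thm:low}(ii) with $\ell=1$.
\end{proof}

By Remark \ref{rem:BW}, the leading amplitudes for $n\ge1$ are $(\varphi_n,\pm\varphi_{n-1})/\sqrt2$. The last sentence of \cite[Theorem 1.3]{BW}, which gives leading amplitudes with a single nonzero component, thus has to be amended when $T_0$ has a double eigenvalue.

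\appendix
\section{Auxiliary results}\label{sec:aux}

\begin{proof}[Proof of Lemma \ref{lem:hermite}]
Modulo $\OO(h^\infty)$, $\beta^w$ is the anti-Wick quantization of a Borel sum $\beta^\flat$ of the formal series $e^{-h\Delta/4}\beta$, with the same support. Let $n,n'\ge0$, and put
\[
k=n'-n,\qquad \bar I=\tfrac12h(n+n'+1),\qquad \nu=\bar I/h+\tfrac12.
\]
Expanding coherent states in the Hermite basis, we find that the matrix element of this anti-Wick operator from $\varphi_n$ to $\varphi_{n'}$ is
\[
\frac1{\sqrt{n!\,n'!}}\int_0^\infty\widehat{\beta^\flat_k}(ht)\,t^{\nu-1}e^{-t}dt=G\cdot\mathbb E\,\widehat{\beta^\flat_k}(h\mathsf T),\qquad G=\frac{\Gamma(\nu)}{\sqrt{\Gamma(\nu-\frac k2)\Gamma(\nu+\frac k2)}}.
\]
Here $\mathsf T$ has the Gamma distribution with parameter $\nu$, and $G\le1$ by log-convexity.

The cumulants of $h\mathsf T-\bar I$ are $h/2$ and $(l-1)!\,h^{l-1}(\bar I+h/2)$, $l\ge2$. Its $l$-th moment is therefore a homogeneous polynomial of degree $l$ in $(\bar I,h)$, divisible by $h^{\lceil l/2\rceil}$. Fix a compact interval in $(0,\infty)$ whose interior contains the values of $I$ on the supports. For $\bar I$ outside this interval, Chebyshev's inequality shows that the matrix element is $\OO(h^\infty\langle k\rangle^{-\infty})$.

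For $\bar I$ in the interval, Taylor's formula gives a complete expansion
\[
\mathbb E\,f(h\mathsf T)\sim f(\bar I)+\tfrac h2\big(f'(\bar I)+\bar If''(\bar I)\big)+\cdots,
\]
with remainders controlled by finitely many derivatives of $f$. Stirling's series gives
\[
G\sim1-\frac{hk^2}{8\bar I}+\cdots,
\]
with coefficients that are real polynomials in $k^2$ and $1/\bar I$. The remainder after $\ell$ terms is $\OO(h^\ell\langle k\rangle^{2\ell})$; for $hk^2\ge1$ this follows from $G\le1$.

Replace $k^2$ by $-\partial_\theta^2$ and compare with \eqref{eq:element}. The matrix elements agree, up to $\OO(h^\infty\langle k\rangle^{-\infty})$, with those of a symbol
\[
\beta^\flat+h\Big(\tfrac12\partial_II\partial_I+\tfrac1{8I}\partial_\theta^2\Big)\beta^\flat+\cdots=\beta^\flat+\tfrac h4\Delta\beta^\flat+\cdots,
\]
which has an expansion of the stated form. If $n<0$ or $n'<0$, then \eqref{eq:element} vanishes unless $|k|\ge c/h$, so these elements obey the same error bound. Schur's test completes the proof.
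\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:straight}]
Let $\ell_1\le\dots\le\ell_N$ be the eigenvalues of $P_0$. They are locally Lipschitz and comparable to $|z|^2$. Call $X\in\RR^2$ \emph{admissible} at $(z,E')$ if $X\cdot\nabla P_0(z)>0$ on $\ker(P_0(z)-E')$. This condition is convex in $X$ and open in $(z,E',X)$. The directional derivatives of $\ell_j$ are eigenvalues of the compression of $X\cdot\nabla P_0$ to the eigenspace. Hence, if $X$ is admissible at $(z,\ell_j(z))$, then $\ell_j$ increases at a positive rate in the direction $X$ near $z$.

We first construct a vector field $X$ that equals $z$ near $0$, is admissible at $(z,E)$ for all $z$, and whose backward trajectories from $\{\ell_1\le E\}$ all tend to $0$.

\emph{Step 1:} A partition of unity gives a smooth vector field $Y$ admissible at $(z,E)$ for all $z$. For some $\delta\in(0,E/3)$, it is admissible at $(z,E')$ whenever $|E'-E|\le3\delta$. Since there is no critical value in $(0,E]$, we similarly find for each $j$ a smooth field $X_j$ with the following properties. It equals $z$ near $0$, equals $Y$ on $\{|\ell_j-E|\le2\delta\}$, and is admissible at $(z,\ell_j(z))$ when $0<\ell_j(z)\le E+2\delta$.

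The backward trajectories of $X_j$ in $\{\ell_j\le E+2\delta\}$ tend to $0$. The sublevel sets of $\ell_j$ up to this level are therefore connected, and the trajectories are labelled by their angle at $0$. For $|E'-E|<\delta$, the level set at $E'$ of a sufficiently fine mollification of $\ell_j$ meets each trajectory once, transversally. It is thus a smooth closed curve bounding a disc, and $Y$ points out of this disc.

\emph{Step 2:} Fix $j<N$. By Step 1 and Sard's theorem, there are closed discs $D$ and $D'$ with smooth, mutually transversal boundaries along which $Y$ points outwards, such that
\[
\{\ell_{j+1}\le E\}\Subset D\subset\{\ell_{j+1}<E+\delta\},\qquad \{\ell_j\le E-\delta\}\Subset D'\subset\{\ell_j<E\}.
\]
The set $\mathcal G_j=D'\setminus\operatorname{int}D$ is a compact subset of $\{\ell_j<E<\ell_{j+1}\}$. We modify $Y$ in its interior so that every backward trajectory from $\mathcal G_j$ reaches $D$.

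If $\partial D\cap\partial D'=\emptyset$, the discs are nested, and $\mathcal G_j$ is empty or an annulus. In the second case, choose a function $v$ on $\mathcal G_j$ without critical points, equal to $0$ on $\partial D$ and to $1$ on $\partial D'$. Then $Yv>0$ near the boundary, and we interpolate between $Y$ and $\nabla v$.

Suppose that the boundaries meet. Every point of $\operatorname{int}(D\cap D')$ flows backwards along $Y$, without leaving this set, into its connected subset $\{\ell_{j+1}\le E-\delta\}$. So $\operatorname{int}(D\cap D')$ is connected. The arcs of $\partial D$ in $D'$ cut $D'$ into pieces that lie alternately inside and outside $D$, and whose adjacency graph is a tree. Only one piece lies inside $D$, so every other piece is a leaf. Thus each component of $\mathcal G_j$ is a disc bounded by one arc of $\partial D$, where $Y$ enters, and one arc of $\partial D'$, where $Y$ leaves.

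Along the boundary of such a component, the positively oriented tangent turns by $2\pi$, including jumps in $(0,\pi)$ at the two corners. The angle from the tangent to $Y$ starts in $(-\pi,0)$ on $\partial D'$. It lies in $(-2\pi,-\pi)$ after the first corner and in $(-3\pi,-2\pi)$ after the second, so it changes by $-2\pi$. Hence $Y$ has winding number zero. We can therefore modify it inside the component so that it has no zeros. By the Poincar\'e--Bendixson theorem, every backward trajectory then leaves the component, and it can do so only through $\partial D$.

\emph{Step 3:} Let $X$ equal $X_N$ on $\{\ell_N\le E\}$, and elsewhere let it be $Y$ with the modifications of Step 2, cut off outside a neighbourhood of $\{\ell_1\le E\}$. Then $X=Y$ near each set $\{\ell_j=E\}$, so a backward trajectory from $\{\ell_j\le E\}$ stays in that set. For $j<N$ it reaches $\{\ell_{j+1}\le E\}$. Indeed, until it does so, it first follows $Y$ with $\ell_j$ decreasing until it is in $D'$. It then reaches $D$ by Step 2, and there it follows $Y$ with $\ell_{j+1}$ decreasing at a positive rate. It thus eventually enters $\{\ell_N\le E\}$ and tends to $0$. So $X$ has the required properties.

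\emph{Step 4:} Let $\phi_t$ be the flow of $X$. For large $t$, the point $\Psi(z)=\phi_t(e^{-t}z)$ is independent of $t$. This defines a diffeomorphism from $\RR^2$ onto an open set containing $\{\ell_1\le E\}$. It is the identity near $0$ and maps rays to trajectories. If $\rho>0$ is its Jacobian, then
\[
\Xi(\theta,I)=\Big(\theta,\int_0^I\rho(\theta,I')\,dI'\Big)
\]
is a diffeomorphism onto a star-shaped open set $\Omega$, with the same Jacobian. Hence $\Theta_1=\Psi\circ\Xi^{-1}$ preserves area, is the identity near $0$, and maps $\partial_I$ to a positive multiple of $X$.

The maps $\Theta_s(z)=s^{-1}\Theta_1(sz)$ form a smooth path of area preserving embeddings of $\Omega$, starting at the inclusion. Since $\Omega$ is simply connected, this path is generated by Hamiltonians, which we take to vanish near $0$. Cut them off outside a neighbourhood of the trajectories of the compact set $\Theta_1^{-1}\{\ell_1\le E\}$. The resulting flow $\Theta$ agrees with $\Theta_1$ near this set, and the lemma follows.
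\end{proof}

\begin{thebibliography}{99}

\bibitem{AF} M.~Assal and S.~Fujii\'e, \emph{Eigenvalue splitting for a system of Schr\"odinger operators with an energy-level crossing}, arXiv:1910.01195.

\bibitem{BFW} S.~Becker, S.~Fujii\'e and J.~Wittsten, \emph{Bohr--Sommerfeld rules for systems}, arXiv:2508.21013.

\bibitem{BW} S.~Becker and J.~Wittsten, \emph{Semiclassical quantization conditions in strained moir\'e lattices}, arXiv:2206.03349.

\bibitem{CV} L.~Charles and S.~V\~u Ng\d{o}c, \emph{Spectral asymptotics via the semiclassical Birkhoff normal form}, Duke Math. J. \textbf{143} (2008), 463--511.

\bibitem{CdV1} Y.~Colin de Verdi\`ere, \emph{Bohr--Sommerfeld rules to all orders}, Ann. Henri Poincar\'e \textbf{6} (2005), 925--936.

\bibitem{CdV2} Y.~Colin de Verdi\`ere, \emph{Bohr--Sommerfeld phases for avoided crossings}, arXiv:1103.1507.

\bibitem{De1} N.~Dencker, \emph{Preparation theorems for matrix valued functions}, Ann. Inst. Fourier \textbf{43} (1993), 865--892.

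\bibitem{De2} N.~Dencker, \emph{Symmetric preparation of systems}, arXiv:2601.12458.

\bibitem{DS} M.~Dimassi and J.~Sj\"ostrand, \emph{Spectral asymptotics in the semi-classical limit}, Cambridge University Press, 1999.

\bibitem{HR} B.~Helffer and D.~Robert, \emph{Puits de potentiel g\'en\'eralis\'es et asymptotique semi-classique}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. \textbf{41} (1984), 291--331.

\bibitem{HS} B.~Helffer and J.~Sj\"ostrand, \emph{Analyse semi-classique pour l'\'equation de Harper II}, M\'em. Soc. Math. France \textbf{40} (1990).

\bibitem{Iv} V.~Ivrii, \emph{Microlocal analysis and precise spectral asymptotics}, Springer, 1998.

\bibitem{Ka} T.~Kato, \emph{Perturbation theory for linear operators}, 2nd ed., Springer, 1976.

\bibitem{MM} A.~Markus and V.~Matsaev, \emph{Factorization of a selfadjoint nonanalytic operator function II. Single spectral zone}, Integral Equations Operator Theory \textbf{16} (1993), 539--564.

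\bibitem{Pa} A.~Parmeggiani, \emph{Spectral theory of non-commutative harmonic oscillators: an introduction}, Lecture Notes in Math. 1992, Springer, 2010.

\bibitem{Ro} D.~Robert, \emph{Autour de l'approximation semi-classique}, Birkh\"auser, 1987.

\bibitem{Sh} M.~A.~Shubin, \emph{Pseudodifferential operators and spectral theory}, 2nd ed., Springer, 2001.

\bibitem{Si} B.~Simon, \emph{Semiclassical analysis of low lying eigenvalues I}, Ann. Inst. H. Poincar\'e Sect. A \textbf{38} (1983), 295--308.

\bibitem{TM} A.~Timmel and E.~J.~Mele, \emph{Dirac--Harper theory for one-dimensional moir\'e superlattices}, Phys. Rev. Lett. \textbf{125} (2020), 166803.

\bibitem{WDGA} C.~Wang, W.~Duan, L.~Glazman and A.~Alexandradinata, \emph{Landau quantization of nearly degenerate bands, and full symmetry classification of avoided Landau-level crossings}, arXiv:1810.01908.

\bibitem{Zw} M.~Zworski, \emph{Semiclassical analysis}, American Mathematical Society, 2012.

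\end{thebibliography}

\end{document}
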